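\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\W}{\mathcal{W}}
\newcommand{\SR}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HJ}{\mathcal{H}^J}
\newcommand{\MJ}{\mathbf{M}^J}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\underline{\operatorname{rk}}\,}

\newtheorem{theor}{Theorem}[section]
\newtheorem*{theor*}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Special modules and the parabolic Hecke module]{A short proof that special modules categorify the parabolic Hecke module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
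Lanini showed that the special modules over the structure algebra of a parabolic Bruhat graph categorify Deodhar's parabolic Hecke module. We give a short proof that relies only on textbook facts about Coxeter groups and polynomial rings. It uses no Braden--MacPherson sheaves, no light leaves and no classification of indecomposable objects. It applies to every standard parabolic subgroup, finite or not.
\end{abstract}

\maketitle

\section{Introduction}

Multiplicities in singular blocks of category $\mathcal{O}$ are governed by parabolic Kazhdan--Lusztig polynomials. These are computed in a module $\MJ$ over the Hecke algebra, which Deodhar \cite{Deo} attached to a Coxeter system $(\W,\SR)$ and a subset $J\subseteq\SR$. For a Weyl group, $\MJ$ is realised by sheaves on a partial flag variety. In general there is no such variety, and an algebraic substitute is needed.

For $J=\emptyset$, Soergel's bimodules \cite{Soe07} provide one, and Fiebig \cite{Fie08b} recast them as modules over the structure algebra of a moment graph. Lanini \cite{La} extended Fiebig's translation functors to parabolic Bruhat graphs. She proved that the resulting category $\HJ$ of \emph{special modules} categorifies $\MJ$ when $J$ generates a finite subgroup.

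The main difficulty in such a theorem is the injectivity of the character map, which is usually deduced from a classification of the indecomposable objects. Lanini identifies these objects with the sheaves of Braden and MacPherson \cite{BM}, through Fiebig's theory of localisation and of projective objects \cite{Fie08a,Fie08b}. For bimodules, Soergel \cite{Soe07} and, in the singular case, Williamson \cite{Wi} use a reflection faithful representation, a computation of extension groups and a formula for homomorphism spaces. Elias and Williamson \cite{EW} and Abe \cite{Abe21} use Libedinsky's light leaves \cite{Li}, which require morphisms lifting the braid relations. The parabolic versions of Abe \cite{Abe20} and Fell \cite{Fell} build on this. All these works prove more than the statement on Grothendieck groups, and several allow more general coefficients.

We show that Lanini's theorem needs none of these tools. Our proof rests on two observations. First, if the support filtration of a module has free subquotients for \emph{one} total order refining the Bruhat order, then the subquotients do not depend on the order. This follows from a greatest common divisor argument (Lemma \ref{lem:order}), and it reduces the study of a translation functor to modules supported on at most two vertices. Second, every special module $M$ is a direct summand of a sum of Bott--Samelson modules for reduced words, with a complement supported in smaller length than $M$ (Lemma \ref{lem:span}). Hence these Bott--Samelson modules span the Grothendieck group, and their characters are triangular. Not even the Krull--Schmidt theorem is used.

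Most individual ingredients have known ancestors. Independence of the order goes back to \cite[Lemma 6.3]{Soe07} and \cite[\S4]{Fie08a}, and our proof is an elementary form of the reduction to codimension one used there and in \cite{AJS}. The auxiliary sections of Section \ref{sec:graph} are adapted from \cite[\S3.1]{Fie08a}. Filtrations adapted to a simple reflection appear in \cite[\S5]{Soe07} and recently in \cite{XZ}. Obtaining projective objects from self-adjoint translation functors is the method of \cite{Fie08b} and \cite{La}; related exact categories were studied by Dyer \cite{Dy}. The last step imitates the resolution theorem of $K$-theory \cite[\S4]{Qu}. What we contribute is the shorter route through these ideas. None of the results just mentioned is assumed.

Section \ref{sec:hecke} fixes notation for $\MJ$, and Section \ref{sec:graph} introduces the structure algebra. Section \ref{sec:modules} describes the translation functors $\theta_s$ explicitly. In Section \ref{sec:flags} we compute their effect on subquotients and state the main result, which is \cite[Theorem 5.8]{La} with the restriction on $J$ removed.

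\begin{theor*}
For every $J\subseteq\SR$, the category $\HJ$, with the shift $\langle-1\rangle$ and the functors $\theta_s\langle1\rangle$, is a categorification of $\MJ$.
\end{theor*}

\noindent Section \ref{sec:proof} completes the proof.

\section{Hecke modules}\label{sec:hecke}

\subsection{Cosets and the Bruhat order}
Let $(\W,\SR)$ be a Coxeter system with $\SR$ finite and non-empty. Write $\ell$ for the length, $\le$ for the Bruhat order and $\T$ for the set of reflections. Fix any $J\subseteq\SR$ and put $\W_J=\langle J\rangle$. Let $w^J$ be the shortest element of $w\W_J$, and let $\W^J$ be the set of these elements. The group $\W$ acts on $\W^J$ by $w\cdot x=(wx)^J$. Besides the subword property, we use three standard facts.
\begin{itemize}
\item[(B1)] The map $w\mapsto w^J$ preserves $\le$ \cite[Proposition 2.5.1]{BB}. In particular, $x$ and $t\cdot x$ are comparable for $x\in\W^J$ and $t\in\T$.
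\item[(B2)] For $x\in\W^J$ and $s\in\SR$, either $sx\in\W^J$, or $sx>x$ and $s\cdot x=x$ \cite[Lemma 2.1.2]{GP}.
\item[(B3)] For $s\in\SR$, the map $w\mapsto\min(w,sw)$ preserves $\le$. This is a form of the lifting property \cite[Proposition 2.2.7]{BB}.
\end{itemize}

\subsection{The module $\MJ$ and its categorifications}
Put $\LL=\mathbb{Z}[v,v^{-1}]$. The module $\MJ$ is free over $\LL$ with basis $\{H_x\}_{x\in\W^J}$. The generators $\underline{H}_s$ of the Hecke algebra act as follows \cite[\S3]{Soe97}:
\begin{equation}\label{eq:hecke}
\underline{H}_s H_x=
\begin{cases}
H_{sx}+vH_x&\text{if } s\cdot x>x,\\
H_{sx}+v^{-1}H_x&\text{if } s\cdot x<x,\\
(v+v^{-1})H_x&\text{if } s\cdot x=x.
\end{cases}
\end{equation}
As in \cite[\S2.2]{La}, a \emph{categorification} of $\MJ$ consists of an exact category $\mathcal{C}$, an autoequivalence $G$ and exact endofunctors $F_s$, $s\in\SR$, such that:
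\begin{itemize}
\item[(C1)] there is an $\LL$-linear isomorphism $h$ from the Grothendieck group $[\mathcal{C}]$, on which $v$ acts by $G$, to $\MJ$;
\item[(C2)] $GF_s\cong F_sG$ for all $s$;
\item[(C3)] $h([F_sM])=\underline{H}_s\,h([M])$ for all $s$ and all objects $M$.
\end{itemize}

\section{The Bruhat graph and its structure algebra}\label{sec:graph}

Let $V$ be the geometric representation of $\W$, with its invariant form $\langle\cdot,\cdot\rangle$. Each $t\in\T$ acts by $u\mapsto u-2\langle u,\alpha_t\rangle\alpha_t$ for a positive root $\alpha_t$. These roots are pairwise non-proportional, and $w(\alpha_t)=\pm\alpha_{wtw^{-1}}$ \cite[\S5.7]{Hum}. Let $S$ be the symmetric algebra of $V$, with $V$ in degree $2$, and let $Q$ be its field of fractions. Modules are graded, morphisms have degree zero, and $M\langle j\rangle$ has $M_{i+j}$ in degree $i$. The \emph{graded rank} of a graded free module $\bigoplus_i S\langle k_i\rangle$ is $\sum_i v^{-k_i}$.

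The Bruhat graph has vertex set $\W^J$. Whenever $t\cdot x\neq x$, it has an edge between $x$ and $t\cdot x$ labelled by $\alpha_t$. For $\Omega\subseteq\W^J$, let $\Z(\Omega)$ be the graded algebra spanned by the homogeneous tuples $(z_x)_{x\in\Omega}$ of elements of $S$ with
\[
z_x\equiv z_{t\cdot x}\pmod{\alpha_t}\qquad\text{whenever } t\in\T \text{ and } x,\ t\cdot x\in\Omega.
\]
The \emph{structure algebra} is $\Z=\Z(\W^J)$. We embed $S$ in $\Z(\Omega)$ as the constant tuples.

\begin{lem}\label{lem:kappa}
There is an element $\kappa\in\Z$ of degree $2$ whose entries are pairwise distinct.
\end{lem}

\begin{proof}
Extend the form symmetrically to $V\oplus\mathbb{R}\lambda$, with $\langle\lambda,\lambda\rangle=0$, with $\langle\lambda,\alpha_s\rangle=0$ for $s\in J$, and with $\langle\lambda,\alpha_s\rangle=1$ for $s\in\SR\setminus J$. The reflection formula extends the action of $\W$ to this space. Indeed, if $ss'$ has finite order, then $\alpha_s,\alpha_{s'}$ span a Euclidean subspace, and $s,s'$ fix its orthogonal complement. By \cite[Theorem 5.13]{Hum}, the stabiliser of $\langle\lambda,\cdot\rangle\in V^*$ is $\W_J$, so the same holds for $\lambda$. Take $\kappa_x=x\lambda-\lambda\in V$. Then $\kappa_{t\cdot x}-\kappa_x=tx\lambda-x\lambda\in\mathbb{R}\alpha_t$.
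\end{proof}

In \cite{La} a vector $\lambda$ with stabiliser $\W_J$ is assumed to exist in $V$ itself, and the edges are labelled by the lines through $x\lambda-tx\lambda$. This gives the same graph.

Now let $\Omega$ be finite. The label of an edge between $x$ and $y$ is determined by $\kappa_x-\kappa_y$. So there is a finite non-empty set $\T_\Omega\subseteq\T$ that accounts for all labels of edges inside $\Omega$. Put $D=\prod_{t\in\T_\Omega}\alpha_t$, and write $1_I$ for the indicator function of $I$, restricted to $\Omega$. Then
\begin{equation}\label{eq:sections}
D\,1_{\{x\}}\in\Z(\Omega)\quad\text{and}\quad (D/\alpha_t)\,1_{\{x,\,t\cdot x\}}\in\Z(\Omega)\qquad(x\in\W^J,\ t\in\T_\Omega).
\end{equation}
For the second tuple, the entries agree along edges labelled $\alpha_t$ and are divisible by every other label.

\section{Modules over the structure algebra}\label{sec:modules}

Let $\A$ be the full subcategory of graded $\Z$-modules that are finitely generated and torsion free over $S$, and whose action comes from an action of $\Z(\Omega)$ for some finite $\Omega$. We may always enlarge $\Omega$. By \eqref{eq:sections} we have $\Z(\Omega)\otimes_SQ=Q^\Omega$. Hence, for $M\in\A$,
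\[
M\subseteq M\otimes_SQ=\bigoplus_{x\in\W^J}M_Q^x,
\]
where $z$ acts on $M^x_Q$ by $z_x$. Since $M_Q^x$ is the $\kappa_x$-eigenspace of $\kappa$, the decomposition is independent of $\Omega$ and is preserved by morphisms. It follows that $\A$ is closed under direct summands. We write $m=\sum m_x$ accordingly, and call $\{x\mid m_x\ne0\}$ the \emph{support} of $m$.

For $I\subseteq\W^J$, let $M_I$ be the submodule of elements supported in $I$, and let $M^I$ be the projection of $M$ to $\bigoplus_{x\in I}M_Q^x$. Both lie in $\A$, as does
\[
M_{[x]}=\ker\bigl(M^{\{\ge x\}}\to M^{\{>x\}}\bigr)=\{m_x\mid m\in M,\ m_y=0\text{ for all }y>x\}.
\]
By \eqref{eq:sections}, $M_{\{x\}}$ spans $M^x_Q$ over $Q$, and hence so does $M_{[x]}$.

\begin{rem}
We always use the diagonal action of $S$, as in \cite[\S3.3]{La}. A second action, defined by summing over $\W_J$, appears in \cite[\S4.1]{La}. For $J\neq\emptyset$ it is annihilated by $\alpha_s$, $s\in J$, so freeness and ranks must refer to the diagonal action. For $J=\emptyset$ the two actions on $M_{[x]}$ differ by an automorphism of $S$ and give the same graded rank.
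\end{rem}

\subsection{Translation functors}
Fix $s\in\SR$ and write $\alpha=\alpha_s$. If $\Omega$ is $s$-stable, then $\sigma(z)_x=s(z_{s\cdot x})$ defines an involution $\sigma$ of the ring $\Z(\Omega)$. Denote its invariants by $\Z(\Omega)^s$. The \emph{translation functor} is
\[
\theta_sM=\Z\otimes_{\Z^s}M.
\]
Let $M^\sigma$ denote $M$ with $z$ acting as $\sigma(z)$. If $M\in\A$, then $M^\sigma\in\A$, and its component at $x$ is $M_Q^{s\cdot x}$. If $M$ is graded free over $S$, then so is $M^\sigma$, with the same graded rank.

\begin{lem}\label{lem:theta}
Let $M,N\in\A$.
\begin{enumerate}
\item For every $s$-stable $\Omega$, the elements $1,\alpha$ form a basis of $\Z(\Omega)$ over $\Z(\Omega)^s$.
\item The module $\theta_sM$ lies in $\A$, and there is a natural identification
\[
\theta_sM=\{(m,m')\in M\oplus M^\sigma\mid m-m'\in\alpha M\}.
\]
The component of $(m,m')$ at $x$ is $(m_x,m'_{s\cdot x})$.
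\item There is a natural isomorphism $\Hom_\Z(\theta_sM,N)\cong\Hom_\Z(M,\theta_sN\langle2\rangle)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to divide an anti-invariant $z$ by $\alpha$ within $\Z(\Omega)$. Recall that $s(f)\equiv f\pmod\alpha$ for all $f\in S$. Thus $z_x=-s(z_{s\cdot x})\equiv-z_x\pmod\alpha$, and $z=\alpha z'$ for a tuple $z'$ with $z'_{s\cdot x}=s(z'_x)$. This relation gives the congruences for $z'$ modulo $\alpha$. The other congruences are inherited from $z$, because $\alpha$ is prime to $\alpha_t$ for $t\ne s$.

(2) By (1), $\theta_sM=(1\otimes M)\oplus(\alpha\otimes M)$. The $\Z$-linear map $z\otimes m\mapsto(zm,\sigma(z)m)$ sends $1\otimes m+\alpha\otimes n$ to $(m+\alpha n,m-\alpha n)$. So it is injective, with the stated image. For $\Omega$ finite, $s$-stable and large enough, the image is stable under $\Z(\Omega)$, since $z-\sigma(z)\in\alpha\Z(\Omega)$ by (1).

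(3) Define $\partial\colon\Z\to\Z^s$ by $\partial(a+\alpha b)=b$ for $a,b\in\Z^s$. In the basis $1,\alpha$, the form $\partial(zz')$ has matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence $z\otimes n\mapsto\bigl(z'\mapsto\partial(zz')n\bigr)$ identifies $\theta_sN\langle2\rangle$ with the module coinduced from $\Z^s$. Both sides of (3) therefore equal $\Hom_{\Z^s}(M,N)$.
\end{proof}

\subsection{Special modules}
Let $B_e\in\A$ be $S$, with $z\in\Z$ acting by $z_e$.

\begin{defin}[{\cite[\S4.2]{La}}]
A $\Z$-module is \emph{special} if it is isomorphic to a direct summand of a finite direct sum of modules $\theta_{s_1}\cdots\theta_{s_r}B_e\langle n\rangle$. The full subcategory of special modules is denoted by $\HJ$.
\end{defin}

By Lemma \ref{lem:theta}, $\HJ\subseteq\A$.

\section{Flagged modules and statement of the main result}\label{sec:flags}

\subsection{Flagged modules}

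\begin{defin}
A module $M\in\A$ is \emph{flagged} if, for every $x$, the $S$-module $M_{[x]}$ is graded free and each of its elements has the form $m_x$ with $m\in M_{\{\le x\}}$. A morphism $M\to N$ of flagged modules is \emph{strictly surjective} if $M_{[x]}\to N_{[x]}$ is surjective for all $x$.
\end{defin}

Flagged modules are closed under shifts and finite direct sums. They are also closed under direct summands, since a summand of a graded free $S$-module is graded free.

Let $\prec$ be a total order on $\W^J$ refining the Bruhat order. The filtration of $M\in\A$ by the submodules $M_{\{\preceq x\}}$ has subquotients
\[
F_x(M)=\{m_x\mid m\in M_{\{\preceq x\}}\}\subseteq M_{[x]}.
\]
If $M$ is flagged, then $F_x(M)=M_{[x]}$, because $\{\le x\}\subseteq\{\preceq x\}$. The converse is the key point.

\begin{lem}\label{lem:order}
Let $M\in\A$. If all $F_x=F_x(M)$ are graded free for one such order $\prec$, then $M$ is flagged.
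\end{lem}

\begin{proof}
Choose a finite $\Omega$ such that $\Z(\Omega)$ acts on $M$.

We first show that $M_{[x]}=F_x$. Let $m\in M$ satisfy $m_y=0$ for all $y>x$, and let $t\in\T_\Omega$. By \eqref{eq:sections}, the element $(D/\alpha_t)1_{\{x,t\cdot x\}}\,m$ lies in $M$. It is supported in $\{\le x\}$, since by (B1) either $t\cdot x\le x$ or $m_{t\cdot x}=0$. Hence $(D/\alpha_t)m_x\in F_x$. A basis of $F_x$ is a $Q$-basis of $M_Q^x$, and the denominators of the coordinates of $m_x$ in this basis divide every $D/\alpha_t$. These polynomials have no common factor, so $m_x\in F_x$.

It remains to move any $m\in M_{\{\preceq x\}}$ into $M_{\{\le x\}}$ without changing $m_x$. Suppose that $m\notin M_{\{\le x\}}$, and let $y$ be the $\prec$-largest vertex with $m_y\ne0$ and $y\not\le x$. Every $u>y$ satisfies $u\succ y$ and $u\not\le x$, so $m_u=0$. Thus $m_y\in M_{[y]}=F_y$. Subtract from $m$ an element of $M_{\{\preceq y\}}$ with the same component at $y$. As $y\prec x$, this preserves $m_x$, and any remaining vertex of the support outside $\{\le x\}$ precedes $y$. Since $\Omega$ is finite, the process stops.
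\end{proof}

\begin{rem}
Let $M$ be flagged and let $I$ be upwardly closed. Choose $\prec$ so that the complement of $I$ comes first. Then $M^I$ is an iterated extension of the $M_{[x]}$ with $x\in I$, so it is graded free. Thus $M$ has a Verma flag in the sense of \cite[\S5.1]{La}.
\end{rem}

\subsection{Subquotients of a translated module}

\begin{prop}\label{prop:translate}
If $M$ is flagged, then so is $\theta_sM$. There are exact sequences of graded $S$-modules, natural in $M$, as follows. If $s\cdot x=x$, we have
\begin{equation}\label{eq:fixed}
0\to (M_{[x]})^\sigma\langle-2\rangle\to(\theta_sM)_{[x]}\to M_{[x]}\to0.
\end{equation}
If $x<y=s\cdot x$, we have
\begin{gather}
0\to M_{[x]}\langle-2\rangle\to(\theta_sM)_{[x]}\to (M_{[y]})^\sigma\langle-2\rangle\to0,\label{eq:lower}\\
0\to (M_{[x]})^\sigma\to(\theta_sM)_{[y]}\to M_{[y]}\to0.\label{eq:upper}
\end{gather}
\end{prop}

\begin{proof}
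Order the $s$-orbits in $\W^J$ by the length of their smallest element, breaking ties arbitrarily. Within each orbit use the Bruhat order. By (B2) and (B3), the resulting total order $\prec$ refines the Bruhat order. It suffices to construct the sequences with $F_u=F_u(\theta_sM)$ in place of $(\theta_sM)_{[u]}$. Indeed, they then show that all $F_u$ are graded free, and Lemma \ref{lem:order} applies.

Fix an orbit $O$. Let $I$ be the union of $O$ and all earlier orbits, and put $E=(M_I)^O$. As $I$ is $s$-stable, a pair $(m,m-\alpha n)\in\theta_sM$ is supported in $I$ exactly when $m,n\in M_I$. Projecting to $O$ gives
\[
\bigl((\theta_sM)_I\bigr)^O=\{(a,a-\alpha b)\mid a,b\in E\}=\theta_sE.
\]

If $O=\{x\}$, then $E=M_{[x]}$ and $F_x=\theta_sE$. Projection to the first entry gives \eqref{eq:fixed}.

Let $O=\{x,y\}$ with $x<y$. As $M$ is flagged, the map $a\mapsto a_y$ on $E$ has kernel $M_{[x]}$ and image $M_{[y]}$. Likewise, $F_x$ and $F_y$ are the kernel and the image of the projection of $\theta_sE$ to its component at $y$. The element $\kappa-\kappa_y\in\Z$ vanishes at $y$ and is a non-zero real multiple of $\alpha$ at $x$. So for $b\in E$, both $\alpha b_x$ and $\alpha b_y=\alpha b-\alpha b_x$ lie in $E$. Consequently $\theta_sE$ consists precisely of the pairs
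\[
(a,a)+(\alpha b_x,-\alpha b_y),\qquad a,b\in E.
\]
By Lemma \ref{lem:theta}(2), such a pair has component $(a_y,a_x)$ at $y$, which vanishes only for $a=0$. Therefore
\[
F_x=\{(\alpha b_x,-\alpha b_y)\mid b\in E\},\qquad F_y=\{(a_y,a_x)\mid a\in E\},
\]
where $S$ acts on the second entries through $s$. Projecting $F_x$ to its second entry gives \eqref{eq:lower}, and projecting $F_y$ to its first entry gives \eqref{eq:upper}. All these maps commute with morphisms of flagged modules.
\end{proof}

\begin{cor}\label{cor:flagged}
Special modules are flagged, and $\theta_s$ preserves strictly surjective morphisms.
\end{cor}

\begin{proof}
The first claim follows by induction from the case of $B_e$. For the second, a morphism of short exact sequences that is surjective on the outer terms is surjective on the middle term.
\end{proof}

\subsection{The main result}
As in \cite[\S5.1]{La}, a sequence $L\to M\to N$ in $\HJ$ is called \emph{short exact} if $0\to L_{[x]}\to M_{[x]}\to N_{[x]}\to0$ is exact for every $x$. The \emph{character} of a flagged module is
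\[
h(M)=\sum_{x\in\W^J}v^{\ell(x)}\,\rk M_{[x]}\;H_x\in\MJ.
\]

\begin{theor}\label{thm:main}
For every $J\subseteq\SR$, these sequences form an exact structure on $\HJ$. With $G=\langle-1\rangle$ and $F_s=\theta_s\langle1\rangle$, the category $\HJ$ is a categorification of $\MJ$, and the isomorphism $[\HJ]\to\MJ$ is induced by $h$.
\end{theor}

\section{Proof of the categorification theorem}\label{sec:proof}

Condition (C2) is clear. Three steps remain:
\begin{enumerate}
\item short exact sequences in $\HJ$ split, which settles all questions of exactness (\S\ref{ssec:split});
\item the character satisfies (C3) (\S\ref{ssec:char});
\item the character sends a spanning family of $[\HJ]$ to a basis of $\MJ$, which gives (C1) (\S\ref{ssec:iso}).
\end{enumerate}

\subsection{Exactness}\label{ssec:split}

\begin{lem}\label{lem:proj}
Let $P$ be special, and let $M\to N$ be a strictly surjective morphism of flagged modules. Then $\Hom_\Z(P,M)\to\Hom_\Z(P,N)$ is surjective. In particular, a strictly surjective morphism onto a special module has a section.
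\end{lem}

\begin{proof}
The space $\Hom_\Z(B_e,M)$ is the degree zero part of $M_{\{e\}}$, and $M_{\{e\}}=M_{[e]}$ because $M$ is flagged. The same holds for $N$, so $B_e$ has the lifting property. This property passes to shifts, finite direct sums and summands. It passes from $P$ to $\theta_sP$ by Lemma \ref{lem:theta}(3) and Corollary \ref{cor:flagged}.
\end{proof}

Let $L\to M\to N$ be short exact in $\HJ$. The composite is zero, since the $L_{[x]}$ span $L\otimes_SQ$. By Lemma \ref{lem:proj}, $M\cong K\oplus N$, where $K$ is the kernel of $M\to N$; in particular $K$ is special. The induced map $L\to K$ is bijective on every $L_{[x]}$. It is therefore injective, and it is surjective by Lemma \ref{lem:proj} again. So the sequence splits. Conversely, split sequences are short exact.

The split sequences of an additive category form an exact structure, for which every additive functor is exact. In particular, $G$ and the $F_s$ are exact.

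\subsection{The character map}\label{ssec:char}
The character is additive and satisfies $h(M\langle-1\rangle)=v\,h(M)$. It thus induces an $\LL$-linear map $[\HJ]\to\MJ$. Write $h(M)=\sum h_xH_x$. Taking graded ranks in \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:fixed}, we find that the coefficient of $H_x$ in $h(\theta_sM\langle1\rangle)$ is
\[
v^{\ell(x)-1}\,\rk(\theta_sM)_{[x]}=
\begin{cases}
h_{sx}+v\,h_x&\text{if } s\cdot x>x,\\
h_{sx}+v^{-1}h_x&\text{if } s\cdot x<x,\\
(v+v^{-1})h_x&\text{if } s\cdot x=x.
\end{cases}
\]
By \eqref{eq:hecke}, this is the coefficient of $H_x$ in $\underline{H}_s\,h(M)$. This proves (C3).

\subsection{Bijectivity of the character map}\label{ssec:iso}
For each $x\in\W^J$, fix a reduced expression $x=s_1\cdots s_r$ and define the \emph{Bott--Samelson module} $P_x=\theta_{s_1}\cdots\theta_{s_r}B_e$. By (B2), every final segment $s_i\cdots s_r$ lies in $\W^J$. The module $P_x$ is supported in $\{\le x\}$, by Lemma \ref{lem:theta}(2), the subword property and (B1). Applying \eqref{eq:upper} once for each letter gives $(P_x)_{[x]}\cong S$. Hence
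\[
h(P_x)\in v^{\ell(x)}H_x+\sum_{y<x}\LL H_y,
\]
and the elements $h(P_x)$ form a basis of $\MJ$.

\begin{lem}\label{lem:span}
The classes $[P_x]$, $x\in\W^J$, span $[\HJ]$ over $\LL$.
\end{lem}

\begin{proof}
Let $M\ne0$ be special. We use induction on the largest length $n$ of a vertex in its support. The module
\[
P=\bigoplus_{x\in\W^J}P_x\otimes_SM_{[x]}
\]
is a finite direct sum of shifted modules $P_x$ with $\ell(x)\le n$.

Since $P_x$ is supported in $\{\le x\}$, taking the component at $x$ maps it onto $(P_x)_{[x]}\cong S$. This gives a morphism $P_x\otimes_SM_{[x]}\to M_{[x]}$ that is bijective on the subquotient at $x$. As $M$ is flagged, so are $M_{\{\le x\}}$ and $M_{[x]}$, and the projection $M_{\{\le x\}}\to M_{[x]}$ is strictly surjective. By Lemma \ref{lem:proj}, our morphism lifts to $M_{\{\le x\}}\subseteq M$.

The sum of these lifts is a strictly surjective morphism $P\to M$. By Lemma \ref{lem:proj} it splits, so $P\cong M\oplus K$ with $K$ special. If $\ell(x)\ge n$, only the summand indexed by $x$ contributes to $P_{[x]}$. Then $P_{[x]}\cong M_{[x]}$, and so $K_{[x]}=0$. Thus $K$ is zero or is supported in lengths less than $n$. By induction, $[M]=[P]-[K]$ lies in the span of the $[P_x]$.
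\end{proof}

The $\LL$-linear map $h$ sends the spanning family $([P_x])_{x\in\W^J}$ to a basis of $\MJ$, so it is an isomorphism. This proves (C1), and with it Theorem \ref{thm:main}. \qed

\end{document}
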